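\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textup{(}$\roman*$\textup{)},leftmargin=*,itemsep=2pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tH}{\widetilde H}

\title{A Shorter Route to the Topology of Nonnegative Forms\\ That Are Not Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
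Illmer and Netzer proved that the normalized space of nonnegative forms that are not sums of squares, if nonempty, is path-connected, has even Euler characteristic, and has reduced homology only in an explicit range of degrees. We give a simpler proof of their full theorem, and of their additional results on ternary sextics and quaternary quartics. The upper end of the range comes from minimizing linear functionals, and the lower end from completing a square. Connectedness in the two minimal cases reduces to the fact that certain real cubic hypersurfaces have connected complement.
\end{abstract}

\section{Introduction}
Hilbert showed in 1888 that there are nonnegative forms which are not sums of squares, except among binary forms, quadratic forms and ternary quartics \cite{Hilbert}. By Blekherman's volume estimates, such forms even predominate when the degree is fixed and at least four and the number of variables is large \cite{Volume}. The shape of the set they form was first examined by Illmer and Netzer \cite{IN}. This paper gives simpler proofs of their results.

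We keep their notation. Let $H_{n,d}$ be the space of real forms of degree $d$ in $n$ variables, and put
\[
 m=\dim H_{n,2d},\qquad k=\dim H_{n,d},\qquad c=m-nk+\binom n2-2.
\]
Let $L(f)$ be the mean value of $f$ on the unit sphere. In the hyperplane $\{L=1\}$ of $H_{n,2d}$, let $P$ be the set of nonnegative forms and $S$ the set of sums of squares (sos). The space in question is
\[
 E=E_{n,2d}=P\setminus S.
\]
We assume that it is nonempty, which means $n\geqslant3$, $d\geqslant2$ and $(n,d)\ne(3,2)$. Coefficients are integral unless indicated. The two main theorems of \cite{IN} are as follows.

\begin{theorem}[Illmer--Netzer]\label{thm:general}\leavevmode
\begin{enumerate}
\item $E$ is path-connected, and has the homotopy type of a finite CW complex whose dimension does not exceed $m-k-1$.
\item $\tH_i(E)=0$ unless $\max\{1,c+1\}\leqslant i\leqslant m-k-1$.
\item $\chi(E)$ is even, so $E$ is neither rationally acyclic nor contractible. If $n\leqslant4$, or if $d=2$ and $n\leqslant8$, then $\chi(E)=0$, and $H_i(E;\Q)\ne0$ for some odd $i$ in the above range.
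\end{enumerate}
\end{theorem}

\begin{theorem}[Illmer--Netzer]\label{thm:small}\leavevmode
\begin{enumerate}
\item The graded algebra $H^*(E_{3,6};\Q)$ contains an exterior algebra on one generator of degree $3$, so $b_3\geqslant1$. The group $\pi_3(E_{3,6})$ has $\Z$ as a direct summand, and the binary octahedral group $2O$ embeds in $\pi_1(E_{3,6})$.
\item The graded algebra $H^*(E_{4,4};\Q)$ contains an exterior algebra on two generators of degree $3$, so $b_3\geqslant2$ and $b_6\geqslant1$. The group $\pi_3(E_{4,4})$ has $\Z^2$ as a direct summand, and the binary icosahedral group $2I$ embeds in $\pi_1(E_{4,4})$.
\end{enumerate}
Both fundamental groups have a central subgroup of order two.
\end{theorem}

The only earlier proof we know is that of \cite{IN}. Ours differs from it in four places.

For the dimension bound, \cite{IN} maximizes a determinant, proves continuity and an optimality criterion for the maximizer, and determines the fibers of the resulting map. We minimize linear functionals instead, and compare four projections with convex fibers. This extends the passage from entangled states to their witnesses in \cite{INW}. The comparison of the two projections of a relation goes back to Dowker \cite{Dowker}.

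For the lower bound, we keep from \cite{IN} the use of Alexander duality, Gram matrices and a count of flags. Their filtration by eigenvalue multiplicities, with a Grassmannian at each level, is replaced by one completion of the square. This step is an analogue of the homotopy complementation formula for posets \cite{BjW,Ziv}.

For connectedness in the two minimal cases, \cite{IN} prescribes seven or six zeros. This calls for an orientation argument and a case analysis of special configurations. We prescribe one zero fewer. The forms then become quadratic forms on a cubic hypersurface, which we need to study only for points in general position. Projection onto a hypersurface is a known way to \emph{construct} non-sos forms, see \cite[Lecture~2]{BW} and compare \cite{BSV}. Here it describes all such forms with the given zeros.

For the Euler characteristic, we use torus fixed points and Diananda's theorem, as \cite{IN} does. Letting a maximal torus act on the non-sos forms themselves gives all cases from one identity.

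Sections 2--5 prove Theorem~\ref{thm:general}, and Section 6 proves Theorem~\ref{thm:small}. No result of \cite{IN} or \cite{INW} is assumed.

\section{Convex geometry and a compact model}
Let $v=(v_1,\ldots,v_k)$ be a basis of $H_{n,d}$ with $L(v_iv_j)=\delta_{ij}$. The Gram map $A\mapsto A\circ v$ sends the quadratic forms on $\R^k$ onto $H_{n,2d}$, and the positive semidefinite (psd) ones of trace one onto $S$. The sets $S\subseteq P$ are compact, convex and semialgebraic, with nonempty interior in $\{L=1\}$. The boundary $\partial P$ consists of the members of $P$ whose zero set $Z(f)\subseteq\RP^{n-1}$ is nonempty.

We use two standard facts about a continuous semialgebraic map $p\colon Y\to B$.
\begin{itemize}
\item \emph{Hardt triviality} \cite[Chapter~9]{BCR}. There is a finite partition of $B$ into semialgebraic cells $\sigma\cong\R^{\dim\sigma}$ over each of which $p$ is a product. It can be chosen to refine a given finite semialgebraic partition, and so that for each $i$ the cells of dimension at most $i$ have closed union.
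\item \emph{The Vietoris--Smale theorem} \cite{Smale}, combined with Whitehead's theorem. If $Y$ is compact and all fibers of $p$ are nonempty and convex, then $p$ is a homotopy equivalence.
\end{itemize}

Give $H_{n,2d}$ the rotation-invariant norm $L(f^2)^{1/2}$. For $\eps>0$ consider the compact semialgebraic sets
\begin{align*}
 T&=\{(f,\ell)\in P\times H_{n,2d}^*\mid \|\ell\|\leqslant1,\ \ell(s-f)\geqslant\eps\text{ for all }s\in S\},\\
 T'&=\{(f,\ell)\in T\mid \ell(g-f)\geqslant0\text{ for all }g\in P\}.
\end{align*}
In $T$ the functional $\ell$ separates $f$ from $S$, and in $T'$ it also attains its minimum over $P$ at $f$. Let $E_\eps$ and $D_\eps$ be the projections of $T$ and $T'$ to $P$.

\begin{theorem}\label{thm:model}
For all sufficiently small $\eps$, the inclusion $D_\eps\hookrightarrow E$ is a homotopy equivalence.
\end{theorem}
\begin{proof}
By separation, $E_\eps=\{f\in P\mid\operatorname{dist}(f,S)\geqslant\eps\}$. Hardt triviality for the distance function shows that this is a deformation retract of $E$ for small $\eps$.

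Both $T$ and $T'$ are convex in each variable separately, so all four projections are homotopy equivalences onto their images. The two images in $H_{n,2d}^*$ agree, because $f$ can be replaced by a minimizer of $\ell$ on $P$. Hence $T'\hookrightarrow T$ is a homotopy equivalence, and so is $D_\eps\hookrightarrow E_\eps$.
\end{proof}

Fix such an $\eps$ and write $D=D_\eps$. The next proof uses the familiar principle that boundary points of a convex body with large normal cones form a set of small dimension.

\begin{proposition}\label{prop:zeros}
If $h\in D$, then no nonzero form of degree $d$ vanishes on $Z(h)$. Moreover, $\dim D\leqslant m-k-1$.
\end{proposition}
\begin{proof}
Let $(h,\ell)\in T'$. The functional $\mu=\ell-\ell(h)L$ is nonnegative on $P$, zero at $h$, and at least $\eps$ on $S$. The cone dual to the nonnegative forms is generated by the point evaluations. Thus
\begin{equation}\label{eq:mu}
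 \mu=\sum_i\lambda_i\ev_{a_i},\qquad \lambda_i\geqslant0,\quad\|a_i\|=1,\quad h(a_i)=0.
\end{equation}
For $0\ne q\in H_{n,d}$ we have $\mu(q^2)>0$, so $q$ does not vanish at all the $a_i$.

Consequently $h$ has $k$ zeros whose evaluations are independent on $H_{n,d}$. Squaring the dual basis shows that they are also independent on $H_{n,2d}$. The functional $L$ is not in their span, since $L(h)=1$. Now let $\Sigma\subseteq D$ be any smooth manifold through $h$. Each of these $k+1$ functionals attains its minimum over $\Sigma$ at $h$, and so vanishes on the tangent space at $h$. Therefore $\dim\Sigma\leqslant m-k-1$.
\end{proof}

A triangulation of $D$ is the finite complex required in Theorem~\ref{thm:general}.

\section{The lower homology bound}
Let $X\subseteq\RP^{k-1}$ be compact and semialgebraic. For a subspace $W\subseteq\R^k$, let $C_W$ be the set of psd quadratic forms on $W$ that vanish at some point of $X\cap\mathbb P(W)$. It is closed because $X$ is compact. Let $\Phi_W$ be the semialgebraic set of complete flags $0=W_0\subset W_1\subset\cdots\subset W_N=W$ in which every $W_i$ is spanned by points of $X$. We put $\dim\varnothing=-\infty$, and write $H_c^*$ for cohomology with compact supports.

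\begin{proposition}\label{prop:square}
If $\dim W=N\geqslant1$, then $H_c^j(C_W)=0$ for all $j\geqslant N+\dim\Phi_W$.
\end{proposition}
\begin{proof}
We may choose $[e]\in X\cap\mathbb P(W)$, since otherwise $C_W$ is empty. For $N=1$, both $C_W$ and $\Phi_W$ are then points. Let $N\geqslant2$ and use induction.

The closed subset $C_0=\{A\in C_W\mid A(e,e)=0\}$ is the whole psd cone of $W/e$. It is homeomorphic to a closed half-space, so $H_c^*(C_0)=0$. It thus suffices to treat $C_W\setminus C_0$, on which we have the map
\[
 p\colon C_W\setminus C_0\to\{\lambda\in W^*\mid\lambda(e)>0\},\qquad A\mapsto A(e,\cdot).
\]
Completing the square, we write the forms with $A(e,\cdot)=\lambda$ as
\[
 A=\frac{\lambda^2}{\lambda(e)}+A'\qquad\text{on } W=\R e\oplus\ker\lambda,
\]
with $A'$ an arbitrary form on the second summand. Here $A$ is psd exactly when $A'$ is, and the zeros of $A$ are then the zeros of $A'$ in $\ker\lambda$. Hence $p^{-1}(\lambda)\cong C_{\ker\lambda}$.

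Apply Hardt triviality to $p$, with $\dim\Phi_{\ker\lambda}$ equal to a constant $r_\sigma$ on each cell $\sigma$. Appending $W=\R e\oplus\ker\lambda$ to a flag in $\Phi_{\ker\lambda}$ gives a flag in $\Phi_W$, which determines $\lambda$ up to a scalar. Therefore
\[
 \dim\sigma+r_\sigma\leqslant\dim\Phi_W+1.
\]
So $j\geqslant N+\dim\Phi_W$ implies $j-\dim\sigma\geqslant N-1+r_\sigma$, and induction gives
\[
 H_c^j(p^{-1}(\sigma))\cong H_c^{j-\dim\sigma}(C_{\ker\lambda})=0\qquad(\lambda\in\sigma).
\]
Add the cells in order of increasing dimension. The exact sequence for a closed subset and its complement then yields $H_c^j(C_W\setminus C_0)=0$.
\end{proof}

\begin{corollary}\label{cor:low}
$\tH_i(E)=0$ for $i\leqslant c$.
\end{corollary}
\begin{proof}
Take $X=v(\RP^{n-1})$ and $W=\R^k$. Given $W_{i-1}$, the next member of a flag in $\Phi_W$ is determined by a point of $X$, and also by a point of $\mathbb P(W/W_{i-1})$. It thus depends on at most $\min\{n-1,k-i\}$ parameters, and
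\[
 k+\dim\Phi_W\leqslant\sum_{j=1}^k\min\{n,j\}=nk-\binom n2=m-2-c.
\]
Put $F=S\cap\partial P$. Moving radially away from an interior point of $S$ deforms $E$ onto $\partial P\setminus F$, and $\partial P$ is a sphere of dimension $m-2$. The Gram map sends the trace-one part $K$ of $C_W$ onto $F$ with convex fibers, so $K\simeq F$. Finally, the one-point compactification of $C_W$ is the suspension of $K$. Alexander duality gives
\[
 \tH_i(E)\cong\tH^{m-3-i}(F)\cong\tH^{m-3-i}(K)\cong H_c^{m-2-i}(C_W),
\]
and the last group vanishes for $i\leqslant c$ by Proposition~\ref{prop:square}.
\end{proof}

In particular, $E$ is path-connected if $c\geqslant0$. This covers all cases except $(n,d)=(3,3)$ and $(4,2)$, by the following computation from \cite{IN}. The ratio $m/k=\prod_{j=1}^{n-1}(2d+j)/(d+j)$ grows with $d$. It is at least $n$ for $(n,d)=(3,4),(4,3),(5,3)$, and for $d=2$, $n\geqslant6$, where it equals $(n+2)(n+3)/12$. For $(n,d)=(5,2)$ one has $c=3$.

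\section{Path-connectedness}
Two cases remain. In this section nonzero nonnegative forms are tacitly normalized by $L$.

For a finite set $Z\subseteq\RP^{n-1}$, let $E_Z$ be the set of forms in $E$ that vanish on $Z$. It lies in the space $V_Z$ of forms of degree $2d$ that are singular along $Z$. Suppose that the forms of degree $d$ vanishing on $Z$ have a basis $q_0,\ldots,q_n$. Put $\varphi=(q_0,\ldots,q_n)$, and let $Y\subseteq\RP^n$ be the Euclidean closure of the image of the rational map $\varphi\colon\RP^{n-1}\dashrightarrow\RP^n$.

\begin{lemma}\label{lem:ball}
If the products $q_iq_j$, $i\leqslant j$, form a basis of $V_Z$, and $\RP^n\setminus Y$ is connected, then $E_Z$ is path-connected.
\end{lemma}
\begin{proof}
Each $f\in V_Z$ equals $A_f\circ\varphi$ for a unique quadratic form $A_f$. It is nonnegative exactly when $A_f\geqslant0$ on $Y$. It is sos exactly when $A_f$ is psd, because all squares in a representation vanish on $Z$. So $E_Z$ is the union of the convex sets
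\[
 E_Z(y)=\{f\in P\cap V_Z\mid A_f(y)<0\},\qquad y\in\RP^n\setminus Y.
\]
Take an open ball in an affine chart that contains $y$ and misses $Y$. Its homogenized equation is a quadratic form that is negative precisely on the ball. This gives a common member of the sets $E_Z(y')$ for all $y'$ in the ball. Hence the path component of $E_Z$ containing $E_Z(y)$ is locally constant in $y$, and therefore constant.
\end{proof}

For sextics, $Y$ will be a smooth cubic surface.

\begin{theorem}\label{thm:sextics}
$E_{3,6}$ is path-connected.
\end{theorem}
\begin{proof}
Let $Z=\{[a_1],\ldots,[a_6]\}$ lie on no conic, and let $p_1,\ldots,p_6$ be the basis of $H_{3,2}$ with $p_i(a_j)=\delta_{ij}$. The sextics divisible by $p_i^2$ are singular at the five points other than $[a_i]$, and have arbitrary value and first derivatives at $[a_i]$ in an affine chart. So $V_Z$ has dimension $28-18=10$ and varies continuously with $Z$. Call $Z$ \emph{general} if in addition no three of its points are collinear.

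\textit{Every path component of $E$ meets $E_Z$ for some general $Z$.}
By Theorem~\ref{thm:model}, the component contains some $h\in D$. By Proposition~\ref{prop:zeros}, $Z(h)$ lies on no cubic, hence on no conic, so it contains six points $Z$ as above. For small $\delta>0$, the form
\[
 g(x)=h(x)+\delta\sum_ip_i(x)^2\,\|x\times a_i\|^2
\]
lies in the same component. It vanishes only on $Z$, and its Hessian is positive definite on small closed affine discs around these six points. Choose a general $Z'$ close to $Z$, and $g'\in V_{Z'}$ close to $g$. Then $g'$ is positive outside the discs, and on each disc it is convex with a singular zero. So $g'$ is nonnegative. Since $S$ is closed, the segment from $g$ to $g'$ lies in $E$.

\textit{For general $Z$, the set $E_Z$ is path-connected.}
The cubics through $Z$ embed the blow-up of the plane at $Z$ as a smooth cubic surface in $\mathbb P^3$ \cite[Corollary~V.4.7]{Hartshorne}. This surface lies on no quadric, so the ten products $q_iq_j$ form a basis of $V_Z$. The embedding is defined over $\R$. Hence $Y$ is the real locus of the cubic, and is a connected closed surface, namely $\RP^2$ blown up at six points. If $Y$ separated $\RP^3$, every transversal loop would cross it an even number of times. But a general line crosses it once or three times. So Lemma~\ref{lem:ball} applies.

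\textit{All these sets $E_Z$ lie in one component.}
Let $Z$ be general and $a\notin Z$. A small open ball tangent to $Y$ at $\varphi(a)$ misses $Y$, and its equation gives a member of $E_{Z\cup\{a\}}$. So $E_Z$ meets $E_{Z'}$ whenever $Z'$ differs from $Z$ in one point. Any two general sets can be changed into the same generic third set one point at a time, with all intermediate sets general. Indeed, this imposes finitely many nonempty Zariski open conditions on the third set.
\end{proof}

For quartics we use a \emph{frame}, that is, five points of $\RP^3$ of which no four are coplanar.

\begin{lemma}\label{lem:frame}
If $Z\subseteq\RP^3$ is not covered by two planes, then it contains a frame.
\end{lemma}
\begin{proof}
A plane set not covered by two lines contains a quadrangle, meaning four points of which no three are collinear. This is clear if the set has no collinear triple. Otherwise take such a triple and two points $p,q$ off its line, and keep two points of the triple that are not on the line $pq$.

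Apply this to the projection of $Z$ from a point $e\in Z$. We obtain $a_1,\ldots,a_4\in Z$, no three of which are coplanar with $e$. They form a frame with $e$, unless they form a quadrangle in a plane $\Pi$. In that case $Z\setminus\Pi$ contains four noncoplanar points. The six lines joining them meet $\Pi$ in six distinct points. So one of these lines, say $pq$, avoids the three points in which opposite sides of the quadrangle meet. The sides $a_ia_j$ that meet $pq$, if any, then share a vertex, say $a_4$. Thus $a_1,a_2,a_3,p,q$ is a frame.
\end{proof}

\begin{theorem}\label{thm:quartics}
$E_{4,4}$ is path-connected.
\end{theorem}
\begin{proof}
Let $Z$ be the frame consisting of the four coordinate points and $[1:1:1:1]$. Every frame is the image of $Z$ under an invertible matrix. We may take its determinant positive, because swapping two coordinates preserves $Z$. By Theorem~\ref{thm:model}, Proposition~\ref{prop:zeros} and Lemma~\ref{lem:frame}, every path component of $E$ contains a form vanishing on a frame. As $\operatorname{GL}_4^+(\R)$ is connected, every component meets $E_Z$. It remains to check the hypotheses of Lemma~\ref{lem:ball}.

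\textit{The products form a basis.}
The five-dimensional space of quadrics through $Z$ is spanned by
\begin{align*}
 y_1&=x_1(x_0-x_2),& y_2&=x_2(x_0-x_3),& y_3&=x_3(x_0-x_1),\\
 y_4&=x_2(x_1-x_0),& y_5&=x_3(x_2-x_0),& y_6&=x_1(x_3-x_0).
\end{align*}
They satisfy the equations
\[
 y_1+\cdots+y_6=0,\qquad \kappa(y):=y_1y_2y_3+y_4y_5y_6=0
\]
of Segre's irreducible cubic threefold \cite[Section~9.4]{Dolgachev}. The ratios $y_1/y_5$, $y_2/y_6$ and $y_1/y_6$ determine a general point $[x]$, so $Y$ is Zariski dense in this threefold. The $15$ products $q_iq_j$ are therefore independent. The quartics singular at the coordinate points are spanned by the $19$ monomials with all exponents at most two. Their gradients at $(1,1,1,1)$ are their exponent vectors, which span $\R^4$. Hence $\dim V_Z=15$.

\textit{The complement of $Y$ is connected.}
Since $\kappa$ is odd, the image of $U=\{y\in\R^6\mid\sum y_i=0,\ \kappa(y)>0\}$ is a dense subset of $\RP^4\setminus Y$. So it suffices to show that $U$ is connected. Every point of $U$ has a negative coordinate. Thus $U$ is covered by the twelve sets
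\[
 U_{ijl}=\{y\in U\mid y_i<0,\ y_j\leqslant y_l\},
\]
where $(i,j,l)$ is an ordering of $\{1,2,3\}$ or of $\{4,5,6\}$. Put $t=y_l-y_j$, and let $w$ collect $y_j+y_l$ and the other four coordinates. Then $\kappa$ equals $|y_i|t^2/4$ plus a function of $w$. So $U_{ijl}$ is given by $t\geqslant0$ and $t^2>\theta(w)$, with $\theta$ continuous and $w$ ranging over a convex set. This is connected, since increasing $t$ joins each point to the connected subset $\{t\geqslant1+|\theta(w)|\}$. Finally, each of the six sets belonging to $\{1,2,3\}$ meets each of the other six, at a point whose two triples are permutations of $(-1,-1,2)$.
\end{proof}

\section{Euler characteristic}
The compactly supported Euler characteristic $\chi_c$ of semialgebraic sets is additive and multiplicative. Let a compact Lie group $G$ act linearly and preserve a semialgebraic set $M$. Generators of the invariant ring define a polynomial map whose nonempty fibers are the orbits. By Hardt triviality, $\chi_c(M)-\chi_c(M^G)$ is an integer combination of Euler characteristics of orbits with more than one point. So this difference is zero if $G$ is a torus, and even if $G$ is a finite $2$-group.

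\begin{theorem}\label{thm:euler}
$\chi(E)$ is even. It is zero if $n\leqslant4$, or if $d=2$ and $n\leqslant8$.
\end{theorem}
\begin{proof}
Let $M_n\subseteq H_{n,2d}$ be the open set of strictly positive forms that are not sos. It is the product of $\R_{>0}$ with the interior of the manifold with boundary $E$. So Poincar\'e duality gives $\chi(E)=(-1)^m\chi_c(M_n)$.

Put $r=\lceil n/2\rceil$. Let the torus $\mathbb T=\SO(2)^{\lfloor n/2\rfloor}$ rotate the pairs $(x_1,x_2),(x_3,x_4),\ldots$, and let $J=\{\pm1\}^r$ change the signs of new variables $y_1,\ldots,y_r$. The substitution
\[
 y_i^2\mapsto x_{2i-1}^2+x_{2i}^2\qquad(\text{with }x_{n+1}=0)
\]
is a linear bijection $H_{r,2d}^J\to H_{n,2d}^{\mathbb T}$, whose inverse sets $x_2=x_4=\cdots=0$. Both maps preserve strict positivity, and the inverse clearly preserves sums of squares. So does the substitution, because averaging over $J$ writes an invariant sos form as a sum of terms $y^{2\alpha}p(y_1^2,\ldots,y_r^2)^2$. Hence
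\[
 \chi_c(M_n)=\chi_c(M_n^{\mathbb T})=\chi_c(M_r^J)\equiv\chi_c(M_r)\pmod 2.
\]
Since $M_2=\varnothing$, this gives the value zero for $n\leqslant4$, and evenness for all $n$ by induction. If $d=2$ and $r\leqslant4$, then $M_r^J$ is also empty. Indeed, a quadratic form in at most four variables that is nonnegative on the positive orthant is the sum of a psd form and a form with nonnegative coefficients \cite{Diananda}.
\end{proof}

A rationally acyclic space has $\chi=1$, and $\chi(E)=0$ forces a nonzero Betti number in odd degree. Together with Sections 2--4, this completes the proof of Theorem~\ref{thm:general}.

\section{The two minimal cases}
Let $(n,d)=(3,3)$ or $(4,2)$, so that $k=10$, and put $G=\SO(n)$. This group acts on $T$, $T'$ and $D$. We need one further result: a nonnegative ternary sextic or quaternary quartic with more than ten real projective zeros is sos (\cite{CLR} and \cite[Proposition~7]{BHORS}).

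The covering by zeros, the transfer argument and the two symmetric examples below are taken from \cite{IN}. We shorten the argument by mapping the covering to $G$ itself.

\begin{lemma}\label{lem:cover}
There are a $G$-equivariant finite covering $\widetilde D\to D$ and a continuous map $\psi\colon\widetilde D\to G$ with $\psi(gz)=g\psi(z)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:zeros} and the result just quoted, every $h\in D$ has exactly ten zeros. They vary continuously with $h$. To see this, let $h_j\to h$, choose $(h_j,\ell_j)\in T'$, and write \eqref{eq:mu} for each $j$ using all ten zeros. Evaluation at $\|x\|^{2d}$ bounds the coefficients. So every subsequence has a further subsequence along which the points and coefficients converge. The limit functional is at least $\eps$ on $S$, so no nonzero form of degree $d$ vanishes at all the limit points. These are therefore ten distinct zeros of $h$, as required.

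It follows that
\[
 \widetilde D=\{(h,a_1,\ldots,a_{n-1})\mid h\in D,\ \|a_i\|=1,\ h(a_i)=0,\ a_i\ne\pm a_j\text{ for }i\ne j\}
\]
is a finite covering of $D$. The $a_i$ are linearly independent, since a nonnegative quartic with three collinear zeros vanishes on their line. Let $\psi$ apply the Gram--Schmidt process to them and complete the result to a positively oriented orthonormal basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may replace $E$ by $D$. Fix $h\in D$. The orbit map $o\colon G\to D$, $g\mapsto gh$, has a lift $o_z(g)=gz$ for each of the $N$ points $z$ above $h$. The composite $\psi\circ o_z$ is a right translation, and so is homotopic to the identity of $G$.

\textit{Third homotopy group and cohomology.}
It follows that $\pi_3(G)$ is a direct summand of $\pi_3(\widetilde D,z)\cong\pi_3(D,h)$. The transfer $\tau$ of the covering \cite[Section~3.G]{Hatcher} satisfies
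\[
 o^*\tau\psi^*=\sum_z o_z^*\psi^*=N\cdot\mathrm{id},
\]
so $o^*$ is onto in rational cohomology. Now $\pi_3(G)\cong\Z^{n-2}$, and $H^*(G;\Q)$ is an exterior algebra on $n-2$ generators of degree three. By graded commutativity, any preimages of the generators in $H^3(D;\Q)$ define an algebra section of $o^*$.

\textit{Fundamental group.}
Suppose that a finite subgroup $\Delta\subseteq G$ fixes $h$. An element of $\pi_1(G/\Delta)$ is given by a path $g_t$ in $G$ from $1$ to a point of $\Delta$. If the loop $g_th$ is null-homotopic, then its lift $g_tz$ is a null-homotopic loop, and so is $g_t=\psi(g_tz)\psi(z)^{-1}$. Thus $\pi_1(G/\Delta)$, which is the preimage of $\Delta$ in $\operatorname{Spin}(n)$, embeds in $\pi_1(D)$. For trivial $\Delta$ this gives a subgroup $\Z/2$. It is central, since $(s,t)\mapsto g_sh_t$ is a map from a torus for any loop $h_t$ at $h$.

Now take the nonnegative non-sos forms of Robinson \cite{Robinson} and of Lax and Lax \cite{LaxLax},
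\[
 \sum_{i=1}^3x_i^6-\sum_{i\ne j}x_i^4x_j^2+3x_1^2x_2^2x_3^2
 \qquad\text{and}\qquad
 \sum_{i=1}^5\prod_{j\ne i}(x_i-x_j).
\]
The first is fixed by the rotation group $\Delta$ of the octahedron. The second is translation-invariant, so we regard it as a form on $\{\sum x_i=0\}\cong\R^4$, where it is fixed by $\Delta=A_5$. In either case let $f$ be the normalized form, and choose $\eps$ so small that $(f,\ell)\in T$ for some $\ell$. Average $\ell$ over $\Delta$, and then average a minimizer of the new functional on $P$. By convexity this gives a $\Delta$-fixed $h\in D$.

The preimage of the octahedral group in $\operatorname{Spin}(3)$ is $2O$. The element $(12)(34)\in A_5$ acts as a half-turn in one plane, so its lifts to $\operatorname{Spin}(4)$ have order four. The preimage of $A_5$ is therefore its unique nonsplit central extension by $\Z/2$, which is $2I$.
\end{proof}

\section*{Declaration on the use of generative AI}
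This paper was written by an AI system.

\end{document}
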